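\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cost}{\operatorname{cost}}

\title{Sparse Regression via Well-Separated Pairs and Clique Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$, a target $y$, and a constant $k$, the sparse regression problem asks for the affine combination of $k$ of the points that comes closest to $y$. For constant $d$ and $\eps$, Cardinal and Ooms gave a randomized $(1+\eps)$-approximation algorithm with running time $O(n^{k-1}\log^{d-k+2}n)$. We improve this result in two ways.

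First, in the same setting, we give a deterministic algorithm with running time $O(n^{k-1}\log n)$. This drops to $O(n^{k-1})$ for polynomially bounded integer coordinates. When $k=d\ge3$, we solve the problem exactly in time $O(n^{d-1})$.

Second, we show that the dimension need not be constant. For every $k\ge6$ and $\delta>0$, and integer coordinates of $b\ge\log_2d$ bits, we give a randomized $(1+\eps)$-approximation algorithm with running time $O(n^{k-1+\delta}b^k\eps^{-3k^2}+n^2d)$. It also solves the linear and convex variants. Any exponent below $k-1$ would give a polynomially faster algorithm for affine degeneracy testing.
\end{abstract}

\section{Introduction}

A nearest neighbor search explains a query point by a single data point. In \emph{sparse regression}, the query may be explained by a combination of a few data points. We are given a matrix $A\in\R^{d\times n}$ and a vector $y\in\R^d$, and we minimize the Euclidean norm $\|Ax-y\|$ over the vectors $x$ with at most $k$ nonzero entries. With no further constraint, this is the \emph{linear} variant. In the \emph{affine} variant the entries of $x$ sum to one, and in the \emph{convex} variant they are also nonnegative. The last two have the following geometric forms.

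\begin{problem}[Nearest induced flat]\label{prob:flat}
The input is a set $S\subset\R^d$ of size $n$, a point $y$, and an integer $2\le k\le d$. Among the subsets of $S$ with at most $k$ points, find one whose affine hull is closest to $y$.
\end{problem}

\begin{problem}[Nearest induced simplex]\label{prob:simplex}
On the same input, find a subset with at most $k$ points whose convex hull is closest to $y$.
\end{problem}

Throughout, $k$ is a constant. A $(1+\eps)$-approximation, for $0<\eps\le1$, is a subset whose distance to $y$ is at most $1+\eps$ times the optimum. Such an approximation must in particular recognize the distance zero, which ties it to a classical question.

\begin{problem}[Affine degeneracy testing]
Determine whether some hyperplane contains $d+1$ out of $n$ given points of $\R^d$.
\end{problem}

This can be done in time $O(n^d)$~\cite{EOS86}, and the exponent is conjectured to be optimal~\cite{ES95}. The truly subquadratic algorithm for 3SUM~\cite{AV26} removes one argument for the conjecture, but to our knowledge the conjecture remains open.

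\begin{lemma}[Har-Peled, Indyk, and Mahabadi~\cite{HIM18}; see also~\cite{CO20}]\label{lem:lower}
An $O(n^{k-1-\delta})$-time algorithm for Problem~\ref{prob:flat} in $\R^k$, with any finite approximation ratio, yields an $O(n^{k-\delta})$-time affine degeneracy test in $\R^k$.
\end{lemma}
\begin{proof}
A set is degenerate exactly when one of its points lies in the affine hull of $k$ others. Let each point in turn play the role of $y$.
\end{proof}

Padding with zero coordinates extends the lemma to all $d\ge k$.

\subsection*{Motivations and previous works}

Sparse regression is the problem of selecting the best subset of features for a least squares fit. It is $\mathsf{NP}$-hard when $k$ is part of the input~\cite{N95}. For constant $k$, exhaustive search takes time $O(n^k+n^2d)$. In statistical applications $d$ is the number of observations, so the case of large $d$ is of particular interest.

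Har-Peled, Indyk, and Mahabadi~\cite{HIM18} built data structures that answer approximate regression queries with $O(n^{k-1})$ nearest neighbor searches. Their preprocessing takes time $\Omega(n^k)$. Without preprocessing, they approximate the nearest induced segment within a factor $2+\eps$, by projecting the points on a sphere centered at $y$. In the plane, the nearest induced line can be found exactly in time $O(n\log n)$~\cite{DLM06}.

The closest earlier work is that of Cardinal and Ooms~\cite{CO20}. For constant $d$ and $\eps$, they approximate Problem~\ref{prob:flat} in randomized time $O(n^{k-1}\log^{d-k+2}n)$ and Problem~\ref{prob:simplex} in randomized time $O(n^{k-1}\log^dn)$. For $k=d$, they solve Problem~\ref{prob:flat} exactly in time $O(n^{d-1+\delta})$. We know of no later improvement. They point out that their running time is exponential in $d$. A random projection does not repair this, since it leaves $\Theta(\eps^{-2}\log n)$ dimensions.

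In high dimension, Gupte and Vaikuntanathan~\cite{GV21} reduced minimum-weight $k$-clique to the exact linear variant. (The hypothesis that this clique problem needs time $n^{k-o(1)}$ has since been refuted by~\cite{AV26}.) They also report an $O(n^{k-1})$-time algorithm of Gupte and Lu for instances of optimum zero. For such instances, Price, Silwal, and Zhou~\cite{PSZ22} gave a meet-in-the-middle algorithm with additive error. Kelner, Koehler, Meka, and Rohatgi~\cite{KKMR23} beat exhaustive search by a polynomial factor in a statistical model with Gaussian covariates. None of these algorithms gives a multiplicative guarantee on arbitrary instances.

\subsection*{Our results}

\paragraph*{Fixed dimension.}
We approximate Problem~\ref{prob:flat} deterministically in time $O(n^{k-1}\log n)$ for constant $d$ and $\eps$. The main observation, in Section~\ref{sec:lines}, is that the induced lines all avoid a ball around $y$ precisely when a certain function on the sphere is $1$-Lipschitz. Lipschitz constants can be estimated from a well-separated pair decomposition, an idea that we take from Har-Peled and Mendel~\cite{HM06}. In Section~\ref{sec:flats} we pass from lines to flats by fixing all but two of the points, as in~\cite{HIM18,CO20}. Section~\ref{sec:hyper} derives the exact algorithm for $k=d$.

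\paragraph*{Arbitrary dimension.}
Our main result, Theorem~\ref{thm:high} in Section~\ref{sec:high}, reduces both problems in any dimension to unweighted $k$-clique detection. The exponent of $n$ is arbitrarily close to the larger of $k-1$ and the exponent of $k$-clique. For $k\ge6$ the larger one is $k-1$, so we reach the barrier of Lemma~\ref{lem:lower} with a running time that is linear in $d$ and polynomial in $1/\eps$. The coordinates must be integers, and their bit length enters polynomially. No assumption is made on the conditioning of the input.

All the algorithms also apply to the linear variant. They run on a real RAM with square roots, and the one in Section~\ref{sec:high} draws Gaussian random numbers. Table~\ref{table:results} compares the bounds.

\begin{table}[ht]
\centering\small
\caption{\label{table:results}Results for constant $\eps$ and any constant $\delta>0$. Only the last row is randomized, and only the last row allows $d$ to grow.}
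\begin{tabular}{|l|c|c|l|l|}
\hline
Nearest induced & Section & Ratio & Previous & New\\ \hline
line & \S\ref{sec:lines} & $1+\eps$ & $O(n\log^dn)$ & $O(n\log n)$\\ \hline
flat & \S\ref{sec:flats} & $1+\eps$ & $O(n^{k-1}\log^{d-k+2}n)$ & $O(n^{k-1}\log n)$\\ \hline
flat, $O(\log n)$-bit input & \S\ref{sec:flats} & $1+\eps$ & $O(n^{k-1}\log^{d-k+2}n)$ & $O(n^{k-1})$\\ \hline
hyperplane, $d\ge3$ & \S\ref{sec:hyper} & $1$ & $O(n^{d-1+\delta})$ & $O(n^{d-1})$\\ \hline
flat or simplex, $k\ge6$ & \S\ref{sec:high} & $1+\eps$ & $O(n^k+n^2d)$ & $O(n^{k-1+\delta}b^k+n^2d)$\\ \hline
\end{tabular}
\end{table}

\section{A $(1+\eps)$-approximation algorithm for the nearest induced line problem}\label{sec:lines}

We begin with $k=2$, in a slightly more general form that will be needed later. A \emph{labeled point} is a pair $(a,t)\in\R^d\times\R$. The \emph{slope} of a set $K=\{(a_i,t_i)\}$ of labeled points is
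\[
\sigma(K)=\min\{\|w\| : \langle w,a_i\rangle=t_i\text{ for all }i\},
\]
with $\sigma(K)=\infty$ if there is no such $w$. The slope is the norm of the linear form $\sum\lambda_ia_i\mapsto\sum\lambda_it_i$ on the span of the $a_i$, and is infinite when this form is not well defined. Hence
\begin{equation}\label{eq:slope}
1/\sigma(K)=\inf\Big\{\big\|\textstyle\sum\lambda_ia_i\big\| : \sum\lambda_it_i=1\Big\}.
\end{equation}

If we map each $p\in S$ to $(p-y,1)$, then \eqref{eq:slope} is the distance from $y$ to the affine hull of the chosen points. For the linear variant, with $y\ne0$, we map $p$ to
\begin{equation}\label{eq:linear}
\big(\|y\|^2p-\langle p,y\rangle y,\ \langle p,y\rangle\big).
\end{equation}
Then \eqref{eq:slope} equals $\|y\|\tan\phi$, where $\phi$ is the angle between $y$ and the span of the chosen points. The regression error is $\|y\|\sin\phi$, and an approximation of the smallest tangent is at least as good an approximation of the smallest sine. In both cases it is enough to approximate the largest slope.

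\begin{theorem}\label{thm:lines}
Let $d$ be constant. Given $n$ labeled points in $\R^d$, one can find a set of at most two of them whose slope is within a factor $1+\eps$ of the largest possible, in deterministic time $O(n\log n+n/\eps^d)$.
\end{theorem}

\paragraph*{Projection on the sphere.}
A labeled point $(0,t)$ has infinite slope if $t\neq0$, and can be discarded otherwise. Multiplying a labeled point by a nonzero scalar changes no slope, so we replace each remaining $(a,t)$ by the two copies $\pm(a,t)/\|a\|$. We sort the copies lexicographically. If two of them have the same vector and different labels, their slope is infinite and we are done. Otherwise we merge duplicates. We are left with a set $V=-V$ of at most $2n$ unit vectors, and with labels $f:V\to\R$ satisfying $f(-u)=-f(u)$.

Write $\angle(u,v)\in[0,\pi]$ for the angle between $u$ and $v$. For positive $s\ge\max|f|$, define
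\[
\varphi_s(u)=\arccos\big(f(u)/s\big).
\]

\begin{lemma}\label{lem:angles}
For $u,v\in V$, we have $\sigma(\{u,v\})\le s$ if and only if
\[
|\varphi_s(u)-\varphi_s(v)|\le\angle(u,v)\quad\text{and}\quad|\varphi_s(u)-\varphi_s(-v)|\le\angle(u,-v).
\]
\end{lemma}
\begin{proof}
Let $\alpha=\varphi_s(u)$, $\alpha'=\varphi_s(v)$, and $\theta=\angle(u,v)$. The slope is at most $s$ if and only if some vector of norm at most one has inner products $\cos\alpha$ and $\cos\alpha'$ with $u$ and $v$. Using one extra dimension, we may take this vector to have norm exactly one. It therefore exists if and only if
\[
\begin{pmatrix}1&\cos\alpha&\cos\alpha'\\ \cos\alpha&1&\cos\theta\\ \cos\alpha'&\cos\theta&1\end{pmatrix}
\]
is a Gram matrix, that is, positive semidefinite. Taking the Schur complement of the first entry, this means $|\cos\theta-\cos\alpha\cos\alpha'|\le\sin\alpha\sin\alpha'$, or
\[
\cos(\alpha+\alpha')\le\cos\theta\le\cos(\alpha-\alpha').
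\]
The right inequality says $|\alpha-\alpha'|\le\theta$. The left one says $|\alpha-(\pi-\alpha')|\le\pi-\theta$, and we have $\varphi_s(-v)=\pi-\alpha'$ and $\angle(u,-v)=\pi-\theta$.
\end{proof}

\paragraph*{Spanners.}
A graph on $V$ is a \emph{$c$-spanner} if any $u,v\in V$ are joined by a path whose edges have total angle at most $c\angle(u,v)$.

\begin{lemma}\label{lem:spanner}
If all vertices and all edges of a $c$-spanner have slope at most $s$, then all pairs in $V$ have slope at most $cs$.
\end{lemma}
\begin{proof}
The cases $s=0$ and $s=\infty$ are trivial. The slope of a vertex $u$ is $|f(u)|$, so $\varphi_s$ is defined. By Lemma~\ref{lem:angles}, it is $1$-Lipschitz along each edge, and hence $c$-Lipschitz on $V$. Now $\varphi_{cs}=\psi\circ\varphi_s$, where $\psi(x)=\arccos((\cos x)/c)$. For $0<x<\pi$,
\[
0\le\psi'(x)=\frac{\sin x}{\sqrt{c^2-\cos^2x}}\le\frac1c .
\]
Thus $\varphi_{cs}$ is $1$-Lipschitz on $V$. Since $V=-V$, Lemma~\ref{lem:angles} applies to every pair.
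\end{proof}

\begin{lemma}[Callahan and Kosaraju~\cite{CK95}]\label{lem:wspd}
Given $n$ points in $\R^d$, with $d$ constant, and $0<\gamma<1$, one can compute in time $O(n\log n+n/\gamma^d)$ an implicit list of $O(n/\gamma^d)$ pairs of subsets $\{X,Y\}$, with a representative point for each subset, such that the following holds. The diameters of $X$ and $Y$ are at most $\gamma$ times the distance between $X$ and $Y$, and any two distinct points lie on opposite sides of some pair.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Apply Lemma~\ref{lem:wspd} to $V$ with $\gamma=\eps/12$, and join the two representatives of every pair. We check, by the usual induction on $\theta=\angle(u,v)$, that this is a $(1+\eps)$-spanner. Let $u_0,v_0$ be the representatives of a pair separating $u$ from $v$. An angle is between one and two times its chord, so $\angle(u,u_0)$ and $\angle(v_0,v)$ are at most $\eps\theta/6<\theta$. The path through the edge $u_0v_0$ then has total angle at most
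\[
2(1+\eps)\eps\theta/6+(1+\eps/3)\theta\le(1+\eps)\theta .
\]
We return the vertex or edge of largest slope, and conclude by Lemma~\ref{lem:spanner}.
\end{proof}

The dependence on $n$ is optimal for algebraic computation trees. Indeed, the points $(x_i,1)$ and $(-x'_j,-1)$ induce a line through the origin if and only if $x_i=x'_j$ for some $i,j$, and deciding this takes time $\Omega(n\log n)$~\cite{B83}.

\section{A $(1+\eps)$-approximation algorithm for the nearest induced flat problem in fixed dimension}\label{sec:flats}

We now allow any $k$.

\begin{theorem}\label{thm:flats}
For constants $2\le k\le d$, the nearest induced flat problem has a deterministic $(1+\eps)$-approximation algorithm with running time $O\big(n^{k-1}(\log n+\eps^{-(d-k+2)})\big)$. If the coordinates are integers of absolute value $n^{O(1)}$, and the floor function and operations on $O(\log n)$-bit words are available, the running time is $O_\eps(n^{k-1})$.
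\end{theorem}

\begin{proof}
We look for a set of at most $k$ labeled points of largest slope. The sets of size at most $k-1$ are tested directly, so assume that none of them is optimal, and let $K$ be an optimal set. The vectors of any proper subset of $K$ are linearly independent. Otherwise, either the labels violate a linear dependence, and the subset has infinite slope, or they satisfy it, and a point of $K$ is redundant.

\paragraph*{Reduction to lines.}
Let $T$ be a set of $k-2$ labeled points with independent vectors. Let $w_T$ be the unique vector in their span that satisfies the constraints of $T$, and let $\pi$ be the orthogonal projection on the orthogonal complement of this span, which we identify with $\R^{d-k+2}$. Map every labeled point $(a,t)$ to $(\pi(a),\,t-\langle w_T,a\rangle)$, and write $J/T$ for the image of a set $J$.

The vectors satisfying the constraints of $T$ are the $w_T+w'$ with $w'$ in the complement. Such a vector satisfies the constraints of $J$ if and only if $w'$ satisfies those of $J/T$. Therefore
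\begin{equation}\label{eq:eliminate}
\sigma(T\cup J)^2=\|w_T\|^2+\sigma(J/T)^2 .
\end{equation}
For each $T$ we apply Theorem~\ref{thm:lines} to the images, obtain a set $J$, and record $T\cup J$. When $T\subset K$, equation~\eqref{eq:eliminate} gives $\sigma(T\cup J)\ge\sigma(K)/(1+\eps)$. There are $O(n^{k-2})$ sets $T$, which proves the first bound.

\paragraph*{Integer coordinates.}
The term $n\log n$ in Theorem~\ref{thm:lines} comes only from the search for duplicates and from Lemma~\ref{lem:wspd}. Written in the coordinates of $\R^d$ and multiplied by the Gram determinant of $T$, the vectors $\pi(a)$ are integer vectors of length $n^{O(1)}$. Two such vectors are either parallel or form an angle whose sine is at least $n^{-O(1)}$. Distinct points of $V$ are thus $n^{-O(1)}$ apart. We can then find duplicates in time $O(n)$, by rounding to a grid of polynomial size and radix sorting. Finally, Chan~\cite{C08} showed that in this model, for constant $d$ and $\gamma$, the decomposition of Lemma~\ref{lem:wspd} can be computed in time $O(n)$ when the ratio of the largest to the smallest distance is $n^{O(1)}$.
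\end{proof}

\section{An exact algorithm for the nearest induced hyperplane problem}\label{sec:hyper}

When $k=d$, the sphere in the reduction above is a circle, and the approximation error disappears.

\begin{theorem}\label{thm:hyper}
For constant $k=d\ge3$, the nearest induced flat can be found exactly in deterministic time $O(n^{d-1})$.
\end{theorem}
\begin{proof}
The cycle that visits $V$ in circular order is a $1$-spanner. By Lemma~\ref{lem:spanner} and \eqref{eq:eliminate}, each set $T$ can be handled exactly in time $O(n)$ once this order is known, including its ties.

We compute the orders in batches. Fix $d-3$ points of $T$, and project all vectors on the orthogonal complement of their span, a copy of $\R^3$. Associate with each nonzero image $a$ the great circle $a^\perp$, grouping parallel images by sorting. The arrangement of these circles consists of two antipodal copies of a line arrangement, and can be built in time $O(n^2)$, degeneracies included~\cite{EOS86}. If $p$ is the image of the last point of $T$, the vertices on the circle $p^\perp$ are the directions $\pm p\times a$. They form the set $V$ rotated by a right angle, so a walk along $p^\perp$ gives the order in time $O(n)$. The total time is $O(n^{d-3}\cdot n^2)$.
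\end{proof}

\section{A $(1+\eps)$-approximation algorithm for the nearest induced flat and simplex problems in arbitrary dimension}\label{sec:high}

In this section $d$ is part of the input, and no hidden constant depends on it.

\begin{theorem}\label{thm:high}
Let $k\ge3$, $\delta>0$, and $\beta\ge k-1$ be constants such that a $k$-clique in a graph with $s$ vertices can be detected in deterministic time $O(s^\beta)$. Suppose that the coordinates of $S$ and $y$ are integers of absolute value at most $2^b$, where $b\ge\log_2d$. Then a $(1+\eps)$-approximation to the nearest induced flat, to the nearest induced simplex, or to the linear variant can be found with probability $1-O(1/n)$ in time
\[
O\big(n^{\beta+\delta}\,b^k\,\eps^{-3k^2}+n^2d\big).
\]
For $k\ge6$ one can take $\beta=k-1$.
\end{theorem}

The last sentence follows from known results. A $6$-clique can be detected with a constant number of products of $s^2\times s^2$ matrices~\cite{NP85}. This takes time $O(s^5)$, since the matrix multiplication exponent is below $2.38$~\cite{CW90}. For larger $k$, enumerate the other $k-6$ vertices.

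For $k=3,4,5$, clique detection reduces to matrix products of dimensions $(s,s,s)$, $(s,s^2,s)$, and $(s^2,s,s^2)$~\cite{EG04}. Two recent preprints~\cite{O26,U26} bound the exponents of these products by $9/4$, $25/8$, and $4$, and any larger $\beta$ is then admissible. With these bounds, the case $k=5$ also takes time $n^{k-1+\delta}$. Nothing else in this paper relies on them.

Here is the plan. The quality of a $k$-tuple depends only on pairwise inner products. One would like to round them and search for each rounded pattern as a clique, much as Williams~\cite{W05} does for constraints on pairs of variables. This fails when the optimal combination involves heavy cancellation, because its value is then unstable under rounding. We restore stability by changing coordinates with respect to a \emph{frame} of $k-1$ scaled input vectors. A frame also confines the solution to $k-1$ lists of candidates. If the lists are short, the clique search is cheap. If a list is long, a small random sample meets it and provides another frame, so few frames need to be tried. This trade-off between sample size and list size is in the spirit of~\cite{CS89,TZ05}.

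\paragraph*{Normalization.}
Let $\cost(K)$ be the right-hand side of \eqref{eq:slope} with the additional constraint that all $\lambda_i\ge0$. We minimize the cost over sets of at most $k$ labeled points. This covers simplices with the labeled points $(p-y,1)$, flats with $\pm(p-y,1)$, and the linear variant with both signs of \eqref{eq:linear}. From now on $n$ is the number of labeled points. We assume that none of them is zero, that the optimum $\OPT$ is finite, and that $n$ exceeds a suitable constant. We compute all inner products in time $O(n^2d)$.

\begin{lemma}\label{lem:bits}
There is an integer $b'=O(b)$ such that, for $|K|\le k$, a finite $\cost(K)$ is either $0$ or in $[2^{-b'},2^{b'}]$, and is attained with coefficients at most $2^{b'}$. The cost can be computed from the inner products and labels in constant time.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem, the minimum is attained by a positive combination of linearly independent labeled points. Let $G$ be the Gram matrix of their vectors, and $t\neq0$ the vector of their labels. The coefficients $\lambda$ satisfy $G\lambda=\nu t$ and $t^\top\lambda=1$, with $\nu=\cost(K)^2$.

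This linear system in $(\lambda,\nu)$ is nonsingular. Indeed, a solution of the homogeneous system has $\lambda^\top G\lambda=0$ and $t^\top\lambda=0$, so $\lambda=0$ by independence, and then $\nu=0$. The entries of the system are integers of size $2^{O(b)}$, so Cramer's rule gives the bounds. To compute the cost, solve the system for every independent subset and keep the best nonnegative solution.
\end{proof}

We test all sets of size at most $k-1$ directly. So assume that none of them is optimal, and fix an optimal set $(a_1,t_1),\dots,(a_k,t_k)$ with coefficients $0<\lambda_i\le2^{b'}$.

The algorithm tries all powers of two $r\in[2^{-b'},2^{b'}]$. In the analysis, $r$ is the smallest one with $r\ge\OPT$. Replace each labeled point $(a,t)$ by the unit vector of $\R^{d+1}$ in direction $(a/r,t)$, and call this family $Q$. Let $U$ be the matrix with columns $u_i=\lambda_i(a_i/r,t_i)$. Each $u_i$ is a positive multiple of some $q_i\in Q$, and $\|u_i\|\le2^{O(b)}$. If $\one$ denotes the all-ones vector, then $U\one$ has last coordinate $1$, and
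\begin{equation}\label{eq:U}
\|U\one\|^2=1+\OPT^2/r^2\le2 .
\end{equation}

Below, matrix norms are spectral norms, $\kappa\ge2$ is a parameter, and $\tilde O$ hides powers of $\log n$. We fix a constant $c\ge2$, depending only on $k$, that is large enough for Lemmas~\ref{lem:cover}, \ref{lem:exchange}, and~\ref{lem:clique}.

\paragraph*{Frames and lists.}
A \emph{frame} is a matrix $Z$ with $k-1$ columns $z_j=2^{i_j}p_j$, where $p_j\in Q$ and $i_j\ge0$ is an integer. It is \emph{$\kappa$-good} if we can write
\[
U=ZC+E,\qquad C\one=0,\qquad\|C\|,\|E\|\le\kappa,\qquad|\det C_k|\ge1/\kappa .
\]
Here $C_i$ is the square matrix obtained from $C$ by deleting column $i$. Since $C\one=0$, all the $C_i$ have the same determinant up to sign. Goodness therefore does not depend on the order of the $u_i$.

We use the following rounding: for every real $\alpha$, there are an integer $i\ge0$ and a real $\mu$ with
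\begin{equation}\label{eq:round}
1\le|\mu|<2,\qquad|\alpha-\mu2^i|\le1,\qquad2^i\le\max(1,|\alpha|).
\end{equation}

\begin{lemma}\label{lem:start}
There is a $2k$-good frame whose columns have length $2^{O(b)}$.
\end{lemma}
\begin{proof}
For $j<k$, apply \eqref{eq:round} to $\|u_j\|$. This gives $z_j=2^{i_j}q_j$ and $\mu_j$ with $\|u_j-\mu_jz_j\|\le1$. Take $C=\operatorname{diag}(\mu_j)\,[\,\Id\mid-\one\,]$. Then $C\one=0$, $\|C\|\le2\sqrt k$, and $|\det C_k|\ge1$. The first $k-1$ columns of $E=U-ZC$ have norm at most $1$. Since $E\one=U\one$, the last one has norm at most $k+1$. Hence $\|E\|\le2k$.
\end{proof}

Let $Z_{-j}$ be $Z$ without its column $j$. The \emph{list} $L_j(Z,\tau)$ consists of the $q\in Q$ for which
\[
z_j=\alpha q+Z_{-j}\gamma+e\quad\text{for some }\alpha\in\R\text{ and some }\gamma,e\text{ with }\|\gamma\|^2+\|e\|^2\le\tau^2 .
\]
The next lemma places the $k$ vectors of the solution in the $k-1$ lists. One list is used twice, and we are free to choose which one. This freedom is what saves a factor $n$.

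\begin{lemma}\label{lem:cover}
Let $Z$ be $\kappa$-good, and let $1\le j^*\le k-1$. The vectors $q_1,\dots,q_k$ can be renumbered so that $q_j\in L_j(Z,\kappa^c)$ for all $j<k$, and $q_k\in L_{j^*}(Z,\kappa^c)$.
\end{lemma}
\begin{proof}
Call an entry of $C$ \emph{large} if its absolute value is at least $\theta=1/((k-1)!\,\kappa^{k-1})$. If the entry in row $j$ and column $i$ is large, solving the $i$th column of $U=ZC+E$ for $z_j$ shows that $q_i\in L_j(Z,2\kappa/\theta)\subseteq L_j(Z,\kappa^c)$.

For every $i$, some term in the permutation expansion of $\det C_i$ has absolute value at least $1/((k-1)!\,\kappa)$. Its $k-1$ factors have absolute value at most $\kappa$, so all of them are large. In particular, row $j^*$ of $C$ has a large entry, say in column $i^*$. The term obtained from $C_{i^*}$ matches the remaining columns to the rows $1,\dots,k-1$ along large entries.
\end{proof}

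Any member of a list can replace the corresponding column of the frame.

\begin{lemma}\label{lem:exchange}
Let $Z$ be $\kappa$-good, and let $q\in L_j(Z,\kappa)$. For some integer $i\ge0$, replacing $z_j$ by $2^iq$ gives a $\kappa^c$-good frame $Z'$. The length of the longest column grows by a factor at most $\kappa^c$.
\end{lemma}
\begin{proof}
Write $z_j=\alpha q+Z_{-j}\gamma+e$ as in the definition of the list, and apply \eqref{eq:round} to $\alpha$. All columns have length at least one, so $|\alpha|=O(\kappa)\max_l\|z_l\|$. This bounds the length of the new column.

We have $Z=Z'N+F$, where $N$ is the identity matrix except that its column $j$ holds $\mu$ on the diagonal and $\gamma$ elsewhere, and $\|F\|\le\kappa+1$. Thus $\|N\|=O(\kappa)$ and $|\det N|=|\mu|\ge1$. The decomposition $U=Z'(NC)+(FC+E)$ shows that $Z'$ is $O(\kappa^2)$-good.
\end{proof}

\paragraph*{Reporting the lists.}
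We can afford to know the radius of a list only up to a small power of $n$. At this accuracy, a random projection to \emph{constant} dimension is enough.

\begin{lemma}\label{lem:report}
Let $\eta>0$ be constant. After drawing a random projection and applying it in time $O(nd)$, we can build for any $Z_{-j}$, in time $\tilde O(n)$, a data structure that takes $z_j$ and $\tau$ and reports a set $\tilde L_j(Z,\tau)$. The first $s$ elements are reported in time $\tilde O(1+s)$. With probability $1-O(1/n)$, for all $Z$, $j$, and $\tau$,
\[
L_j(Z,\tau)\subseteq\tilde L_j(Z,\tau)\subseteq L_j(Z,n^\eta\tau).
\]
\end{lemma}
\begin{proof}
Let $D=k+\lceil3(k+1)/\eta\rceil$, and let $\Pi$ be $n^{\eta/3}$ times a $D\times(d+1)$ matrix of independent standard Gaussians. We claim that with probability $1-O(1/n)$,
\begin{equation}\label{eq:sketch}
\|x\|\le\|\Pi x\|\le n^{2\eta/3}\|x\|\quad\text{for every $x$ in the span of $k$ members of $Q$.}
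\end{equation}
In an orthonormal basis of one such span, $n^{-\eta/3}\Pi$ is a standard Gaussian matrix with at most $k$ columns. Its norm exceeds $n^{\eta/3}$ with superpolynomially small probability. Its least singular value is at least $1/\sqrt k$ times the smallest distance from a column to the span of the other columns. Each of these distances is the length of a standard Gaussian vector with at least $D-k$ coordinates, and so is below $\zeta<1$ with probability at most $\zeta^{D-k}$. For $\zeta=\sqrt k\,n^{-\eta/3}$ this is $O(n^{-k-1})$. A union bound over the at most $n^k$ spans proves the claim.

Put $Y=\Pi Z_{-j}$, and compute a matrix $M$ with $M^\top M=(\Id+YY^\top)^{-1}$. The formula for ridge regression gives $\|Mv\|^2=\min_\gamma(\|\gamma\|^2+\|v-Y\gamma\|^2)$. Let $x=M\Pi z_j$, and let $\rho(q)$ be the distance from $x$ to the line spanned by $M\Pi q$. Then
\[
\rho(q)^2=\min_{\alpha,\gamma}\big(\|\gamma\|^2+\|\Pi(z_j-\alpha q-Z_{-j}\gamma)\|^2\big).
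\]
By \eqref{eq:sketch}, we have $q\in L_j(Z,\rho(q))$ for every $q$, and $\rho(q)\le n^{2\eta/3}\tau$ for every $q\in L_j(Z,\tau)$.

Store the points $\pm M\Pi q/\|M\Pi q\|$ in a $D$-dimensional range tree. It is built in time $\tilde O(n)$, and reports $s$ points from an axis-parallel box in time $\tilde O(1+s)$~\cite[Chapter~5]{BCKO08}. The distance from $x/\|x\|$ to the nearer of the two points of $q$ lies between $\rho(q)/\|x\|$ and $\sqrt2\rho(q)/\|x\|$. We query the cube centered at $x/\|x\|$ with half side length $\sqrt2\,n^{2\eta/3}\tau/\|x\|$. All of $L_j(Z,\tau)$ is reported, and every reported $q$ has $\rho(q)\le\sqrt{2D}\,n^{2\eta/3}\tau\le n^\eta\tau$.
\end{proof}

We use the same $\Pi$ for all values of $r$. The vectors $(a,0)$ are then projected only once, and $\Pi q$ is updated in constant time when $r$ changes.

\paragraph*{Reduction to clique detection.}
In the coordinates of a good frame, rounding is safe.

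\begin{lemma}\label{lem:clique}
Given a frame $Z$, the parameter $\kappa$, and sets $P_1,\dots,P_k\subseteq Q$ of size at most $s$, one can produce a collection of $k$-tuples in time $O(\kappa^c\eps^{-3k^2}s^\beta)$ with the following property. If $Z$ is $\kappa$-good and $q_i\in P_i$ for all $i$, then one of the tuples has cost at most $(1+\eps)\OPT$.
\end{lemma}
\begin{proof}
For $x\in\R^{d+1}$, let $g(x)=(\Id+Z^\top Z)^{-1}Z^\top x$ and $e(x)=x-Zg(x)$. These maps are linear, and they minimize $\|g\|^2+\|e\|^2$ among all decompositions $x=Zg+e$. For $p\in Q$, let $\bar p$ be the positive multiple of $p$ with $\|g(\bar p)\|^2+\|e(\bar p)\|^2=1$. Let $W$ be the span of the columns of $Z$ and the last coordinate axis, and let $P_W$ be the orthogonal projection on $W$.

Set $\xi=\eps/(c_0\kappa^{k+1})$, for a large constant $c_0$ depending on $k$. The \emph{type} of a tuple $(p_1,\dots,p_k)$ consists of the following numbers, rounded down to multiples of $\xi$:
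\begin{itemize}
\item the coordinates of each $g(\bar p_i)$;
\item the coordinates of each $P_We(\bar p_i)$ in a fixed orthonormal basis of $W$;
\item the inner products $\langle e(\bar p_i),e(\bar p_j)\rangle$ for $i\le j$.
\end{itemize}
These are fewer than $3k^2$ numbers in $[-1,1]$, and each is computed in constant time from the stored inner products. Each depends on at most two members of the tuple. The tuples of $P_1\times\dots\times P_k$ with a given type are therefore the $k$-cliques of a $k$-partite graph that can be built in time $O(s^2)$. For each of the $O(\xi^{-3k^2})$ types, we output one clique if there is any. To find it, halve every part, run the detection algorithm on the $2^k$ combinations, and recurse on a successful one. This takes time $O(s^\beta)$ per type.

Now suppose that the hypotheses hold. Some output tuple $K'=(p_1,\dots,p_k)$ has the same type as $(q_1,\dots,q_k)$. Write $u_i=\mu_i\bar q_i$. Comparing the minimal decomposition of $u_i$ with the one from $U=ZC+E$ gives $0<\mu_i\le2\kappa$. Let $U'$ have columns $\mu_i\bar p_i$. Applying $g$ and $e$ to the columns, we get $U=ZG+H$ and $U'=ZG'+H'$, with $\|H\|,\|H'\|=O(\kappa)$. Put $\Delta=G'-G$. Since the types agree,
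\begin{equation}\label{eq:type}
\|\Delta\|=O(\kappa\xi),\qquad\|P_W(H'-H)\|=O(\kappa\xi),\qquad\|H'^\top H'-H^\top H\|=O(\kappa^2\xi).
\end{equation}

The error $Z\Delta$ may be huge, but we can cancel it by adjusting the coefficients. Let $B$ be $C_k^{-1}$ with a zero row appended, and let $F=-EB$. Then $CB=\Id$, and hence $Z=UB+F$. The least singular value of $C_k$ is at least $|\det C_k|/\kappa^{k-2}$, so $\|B\|\le\kappa^{k-1}$ and $\|F\|\le\kappa^k$. In particular $\|B\Delta\|=O(1/c_0)$, so the vector
\[
x=(\Id+B\Delta)^{-1}\one
\]
exists and has all its entries in $[1/2,2]$. The vector $v=ZG'x$ lies in $W$ and satisfies
\[
v+Hx=Ux+Z\Delta x=U(\Id+B\Delta)x+F\Delta x=U\one+F\Delta x .
\]
Thus $v+Hx$ is within $O(\kappa^{k+1}\xi)$ of $U\one$. By \eqref{eq:U}, it follows that $\|v\|=O(\kappa)$.

Next we compare $v+Hx$ with $U'x=v+H'x$. By \eqref{eq:type},
\[
\|v+H'x\|^2-\|v+Hx\|^2=2\langle v,P_W(H'-H)x\rangle+x^\top(H'^\top H'-H^\top H)x
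\]
has absolute value $O(\kappa^2\xi)$. Since $W$ contains the last axis, the last coordinates of the two vectors differ by $O(\kappa\xi)$. For $c_0$ large enough and $\zeta=\eps/32$, we conclude that $\|U'x\|^2\le\|U\one\|^2+\zeta$ and that the last coordinate of $U'x$ is at least $1-\zeta$.

The vector $U'x$ is a positive combination of $p_1,\dots,p_k$. Dividing it by its last coordinate gives a feasible combination for $K'$, so by \eqref{eq:U},
\[
1+\frac{\cost(K')^2}{r^2}\le\frac{\|U\one\|^2+\zeta}{(1-\zeta)^2}\le\|U\one\|^2+8\zeta=1+\frac{\OPT^2}{r^2}+\frac\eps4 .
\]
If $\OPT>0$, then $r<2\,\OPT$, and $\cost(K')^2\le(1+\eps)\OPT^2$. If $\OPT=0$, then $\cost(K')<r=2^{-b'}$, and $\cost(K')=0$ by Lemma~\ref{lem:bits}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Fix an integer $h>k/\delta$, and let $\Lambda=n^{1/h}$. For a constant $\eta>0$, define
\[
\kappa_0=n^\eta,\qquad\kappa_{m+1}=\kappa_m^{c(c+1)} .
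\]
We choose $\eta$ so small that $\kappa_{kh}^c\le\Lambda$, and we assume $\kappa_0\ge2k$. Note that $\kappa_1\kappa_2\cdots\kappa_{kh}\le\kappa_{kh}^2\le n$. Let $i_{\max}=O(b+\log n)$ be such that $2^{i_{\max}}$ is at least $n$ times the length bound of Lemma~\ref{lem:start}.

For $1\le j<k$, let $R_{j,0}=Q$. For $1\le\ell<h$, let $R_{j,\ell}$ consist of $\lceil(n/\Lambda^\ell)\ln n\rceil$ uniform draws from $Q$. All the draws are independent of each other and of the projection. A fixed set of more than $\Lambda^\ell$ elements misses $R_{j,\ell}$ with probability at most $1/n$.

\paragraph*{The algorithm.}
For each $r$, we do the following.
\begin{enumerate}
\item Build the structure of Lemma~\ref{lem:report} for every matrix of $k-2$ columns $2^ip$, with $p\in Q$ and $0\le i\le i_{\max}$.
\item Enumerate the \emph{levels} $(\ell_1,\dots,\ell_{k-1})\in\{0,\dots,h-1\}^{k-1}$, and put $m=\sum_j\ell_j$. For each frame $Z$ with columns $z_j=2^{i_j}p_j$, where $p_j\in R_{j,\ell_j}$ and $0\le i_j\le i_{\max}$:
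\begin{enumerate}
\item\label{step:list} Report the lists $\tilde L_j=\tilde L_j(Z,\kappa_m^c)$. Abandon $Z$ as soon as some $\tilde L_j$ has more than $\Lambda^{\ell_j+1}$ elements.
\item Let $j^*$ be an index of smallest level, and let $s=\lceil\Lambda^{\ell_{j^*}+1}\rceil$. Cut each $\tilde L_j$ into as few blocks of size at most $s$ as possible.
\item\label{step:clique} For each choice of one block $P_j$ from each $\tilde L_j$, apply Lemma~\ref{lem:clique} with $\kappa=\kappa_m$ and $P_k=\tilde L_{j^*}$.
\end{enumerate}
\end{enumerate}
We compute the exact cost of every tuple produced, and return the best set seen.

\paragraph*{Correctness.}
Consider the right value of $r$, and fix a projection for which the inclusions of Lemma~\ref{lem:report} hold. We construct a sequence of frames enumerated by the algorithm, in which the $m$th frame is $\kappa_m$-good and has levels summing to $m$. The sequence starts at $m=0$ with the frame of Lemma~\ref{lem:start}.

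Suppose that the $m$th frame $Z$ is abandoned because $|\tilde L_j|>\Lambda^{\ell_j+1}$. Then $\ell_j+1<h$, since $|\tilde L_j|\le n$. The construction has not yet looked at the sample $R_{j,\ell_j+1}$. So with probability at least $1-1/n$, this sample contains some
\[
q\in\tilde L_j\subseteq L_j(Z,n^\eta\kappa_m^c)\subseteq L_j(Z,\kappa_m^{c+1}).
\]
Lemma~\ref{lem:exchange}, applied with parameter $\kappa_m^{c+1}$, replaces $z_j$ by a multiple of $q$ and gives a $\kappa_{m+1}$-good frame. We increase $\ell_j$ by one. Along the whole sequence, the longest column grows by a factor at most $\kappa_1\cdots\kappa_{kh}\le n$, so all exponents stay at most $i_{\max}$. The new frame is therefore enumerated.

The levels can increase fewer than $kh$ times. With probability $1-O(1/n)$, we thus reach a $\kappa_m$-good frame that is not abandoned. By Lemma~\ref{lem:cover}, one of the choices in step~\ref{step:clique} has $q_i\in P_i$ for all $i$, after renumbering. Lemma~\ref{lem:clique} then yields a $(1+\eps)$-approximation.

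\paragraph*{Running time.}
Fix $r$. The data structures take time $\tilde O((nb)^{k-2}\cdot n)$. There are a constant number of choices for the levels, and each gives $\tilde O((nb)^{k-1}/\Lambda^m)$ frames. For one frame, the list $\tilde L_j$ has $O(\Lambda^{\ell_j+1}/s)$ blocks, because $j^*$ has the smallest level. Step~\ref{step:clique} therefore makes $O(\Lambda^{m+k-1}/s^{k-1})$ calls, each taking time $O(\Lambda\,\eps^{-3k^2}s^\beta)$. Since $s\le n$ and $\beta\ge k-1$, the time per frame, including step~\ref{step:list}, is
\[
\tilde O\big(\Lambda^{m+k}\,n^{\beta-k+1}\,\eps^{-3k^2}\big).
\]
The factor $\Lambda^m$ cancels when we multiply by the number of frames. Summing over the $O(b)$ values of $r$ gives $\tilde O(n^\beta\Lambda^kb^k\eps^{-3k^2})$. As $\Lambda^k=n^{k/h}$ and $k/h<\delta$, the theorem follows.
\end{proof}

\section{Discussion}

For $k\ge6$ and inputs of $n^{o(1)}$ bits, approximate sparse regression has exponent $k-1$ in every dimension, unless affine degeneracy testing can be sped up by a polynomial factor. We do not lower this exponent, and by Lemma~\ref{lem:lower} doing so would refute the degeneracy conjecture.

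Several gaps remain. Theorem~\ref{thm:high} uses the bit length to enumerate the scale $r$ and the lengths of the frame columns, and we do not know how to avoid this for arbitrary real inputs. Its constants grow quickly as $\delta$ decreases, and it would be interesting to replace $n^\delta$ by a polylogarithmic factor. For small $k$, the clique exponent may exceed $k-1$, and we have no matching lower bound when $\eps$ is constant. In fixed dimension, it remains to decide whether the last logarithm in Theorem~\ref{thm:flats} can be removed for real inputs when $3\le k<d$.

\end{document}
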